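\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\divf}{{\rm div}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Deligne's existence problem over quasi-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Deligne asked whether a compatible system of $\ell$-adic sheaves with bounded ramification on the curves of a smooth variety over a finite field comes from a sheaf on the variety. We show that the answer is negative if the base field is only quasi-finite. Over every infinite quasi-finite subfield of $\ov{\F}_p$, we extend the existence theorem of Kerz and Saito for abelian coverings with modulus. We then show that its non-abelian version fails, over a finite extension, for every finite group which is not $p$-solvable. In each positive characteristic, we also give a counterexample of rank two over a pseudo-finite field.
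\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
\subsection{Background}
One approach to the {\'e}tale coverings of a variety $X$ over a finite field is to recover them from the curves lying on $X$. A covering of $X$ restricts to a covering of each curve, and these restrictions have the same Frobenius classes wherever two curves meet. An existence theorem asserts the converse.

Theorems of this kind are due to Wiesend \cite{Wiesend} and Kerz--Schmidt \cite{KSch} for tame coverings, and to Drinfeld \cite{Drinfeld} for $\ell$-adic sheaves satisfying a tameness condition. Deligne asked whether it is enough to assume that the ramification along the curves is bounded by one divisor at infinity (see \cite[\S~2]{EK}). Kerz and Saito \cite{KS} proved this in rank one for odd characteristic by means of the Chow group of 0-cycles with modulus. The restriction on the characteristic was removed by Binda, Krishna and Saito \cite{BKS}.

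Recall that a field is quasi-finite if it is perfect and its absolute Galois group is $\wh{\Z}$. These are the natural residue fields of local class field theory \cite[Chapter~XIII]{Serre-LF}. Once a generator of the Galois group is chosen, closed points have Frobenius elements, and Deligne's question makes sense as it stands. The quasi-finite fields closest to finite ones are the infinite quasi-finite subfields of $\ov{\F}_p$, such as the compositum of the fields $\F_{p^\ell}$ over all primes $\ell$. Every variety and every finite covering over such a field descends to a finite field. One is thus led to the following.

\begin{ques}\label{ques:Main}
Let $X$ be a smooth variety over an infinite quasi-finite field of characteristic $p$. Does every compatible system of coverings, or of lisse sheaves, on the curves of $X$ come from $X$ if its ramification is bounded?
\end{ques}

We answer this question in the negative, and show that the failure is both wild and non-abelian.

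\subsection{Main results}
For a finite group $G$, a $G$-datum on $X$ assigns a conjugacy class of $G$ to each closed point, in such a way that on every curve these are the Frobenius classes of a $G$-covering. We call it potentially trivial if it becomes trivial on some non-empty {\'e}tale $X$-scheme. Every datum which comes from a covering of $X$ is potentially trivial. The precise definitions are in \S~\ref{sec:Data}.

\begin{thm}\label{thm:Main-1}
Let $k$ be an infinite quasi-finite subfield of $\ov{\F}_p$ and let $G$ be a finite group.
\begin{enumerate}
\item If $G$ is abelian, then every bounded $G$-datum on a smooth $k$-variety $X$ comes from a unique continuous homomorphism $\pi_1(X)\to G$.
\item If $G$ has a normal subgroup of order prime to $p$ whose index is a power of $p$, then every bounded $G$-datum on a smooth $k$-variety is potentially trivial.
\item If $G$ is not $p$-solvable, then there is a finite extension $k'/k$ such that every smooth affine $k'$-variety of dimension at least two carries a bounded $G$-datum which is not potentially trivial.
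\end{enumerate}
\end{thm}

Compatible systems of lisse $\ov{\Q}_\ell$-sheaves on curves are called skeleton sheaves. For these we obtain the following.

\begin{cor}\label{cor:Main}
Let $k$ be as above, let $\ell\neq p$ be a prime and let $r\ge\max(2,(p-1)/2)$. If $p\le3$, replace $k$ by a suitable finite extension. Then there is a bounded skeleton sheaf of rank $r$ on $\A^2_k$ which has finite monodromy on every curve and does not come from a lisse sheaf.
\end{cor}

If the base field is allowed to be transcendental, rank two suffices in every characteristic.

\begin{thm}\label{thm:Main-2}
Let $p$ and $\ell\ge5$ be primes with $\ell\equiv1 \pmod p$. There is a countable pseudo-finite field $k$ of characteristic $p$ with the following property. For every $r\ge2$, there is a bounded skeleton $\ov{\Q}_\ell$-sheaf of rank $r$ on $\A^2_k$ which does not come from a lisse sheaf.
\end{thm}

\subsection{Comparison with the case of finite fields}
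The results above concern infinite base fields. They do not answer Deligne's question over finite fields, and we do not claim that Question~\ref{ques:Main} has been posed in this form before. We also leave open the $p$-solvable groups which are not covered by part (2) of Theorem~\ref{thm:Main-1}.

The results do restrict the shape of any proof of Deligne's statement. Over the fields of Theorem~\ref{thm:Main-1} one has Frobenius elements and a Chebotarev theorem. By parts (1) and (2), one also has the existence theorems for abelian coverings with modulus and for coverings with group of order prime to $p$. Part (3) shows that these properties together do not imply the non-abelian statement.

The positive results rest on earlier work. Part (1) is deduced from the reciprocity theorem of \cite{KS} and \cite{BKS} and a Lefschetz theorem of Esnault and Srinivas \cite{ES}. The prime-to-$p$ step in part (2) is Wiesend's fibration argument (see \cite{KSch} and \cite{Drinfeld}). The counterexamples use Raynaud's theorem on coverings of the affine line \cite{Raynaud} and the twisting argument of field arithmetic \cite{FJ}.

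\subsection{Organization of the paper}
In \S~\ref{sec:Data}, we define covering data with modulus and record their first properties. In \S~\ref{sec:Exist}, we prove parts (1) and (2) of Theorem~\ref{thm:Main-1}. The key step for the counterexamples is in \S~\ref{sec:Indep}. There we show that the pull-backs of a single covering of $\A^1$ by linear forms realize arbitrary Frobenius classes at any finite set of points. All these pull-backs have the same bound on their ramification, however large the finite set is. In \S~\ref{sec:Counter}, we use this to build the counterexamples one curve at a time.

\subsection{Notation}
A variety will mean an integral quasi-projective scheme over a field. It need not be geometrically connected. A curve on $X$ is an integral closed subscheme $Z\subset X$ of dimension one. We shall write $\nu\colon C\to X$ for the map from its normalization, and $\ov{C}$ for the smooth projective model of $C$. For a field $k$, we let $\ov{k}$ be an algebraic closure and $G_k$ the absolute Galois group. Base points of fundamental groups are omitted.

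A finite group is $p$-solvable if it has no non-abelian composition factor of order divisible by $p$. A surjection $H\to S$ of finite groups is a Frattini cover if no proper subgroup of $H$ maps onto $S$. This is equivalent to the kernel lying in the Frattini subgroup of $H$. Hence a finite product of Frattini covers is a Frattini cover.

\section{Covering data with modulus}\label{sec:Data}
\subsection{Pseudo-finite fields}
A quasi-finite field $k$ is called pseudo-finite if every geometrically integral $k$-variety has a rational point. The rational points are then Zariski dense. Finite extensions of pseudo-finite fields are pseudo-finite, and so are non-principal ultraproducts of distinct finite fields. An infinite quasi-finite subfield of $\ov{\F}_p$ is pseudo-finite by the Lang--Weil estimates. We refer to \cite{Ax} and \cite{FJ} for these facts.

For the rest of this section, $k$ is a pseudo-finite field of characteristic $p>0$ and $\sigma$ is a fixed topological generator of $G_k$. For an extension of degree $d$, we use the generator $\sigma^d$. A closed point $x$ of degree $d$ on a $k$-variety $X$ defines a conjugacy class $F_x$ in $\pi_1(X)$, namely that of the image of $\sigma^d$.

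\begin{lem}\label{lem:Twist}
Let $W$ be a geometrically integral $k$-variety. Let $\Gamma$ be a finite group of automorphisms of $W_{\ov{k}}$ which is stable under $G_k$, and let $\gamma\in\Gamma$. Then there is a point $w\in W(\ov{k})$ with $\gamma(\sigma w)=w$.
\end{lem}
\begin{proof}
Since $G_k\cong\wh{\Z}$, there is a continuous cocycle $G_k\to\Gamma$ with value $\gamma$ at $\sigma$. The corresponding twist of $W$ is geometrically integral. Any of its rational points gives the required $w$.
\end{proof}

\begin{lem}\label{lem:Cheb}
Let $T$ be a smooth $k$-variety and let $\rho\colon\pi_1(T)\to G$ be a continuous homomorphism to a finite group. If $\rho(F_x)=1$ for all closed points $x$, then $\rho$ is trivial.
\end{lem}
\begin{proof}
Replacing $k$ by the field of constants of $T$, we can assume that $T$ is geometrically integral. Suppose that $\rho$ is non-trivial, and let $W\to T$ be the connected Galois covering defined by its kernel. If $W$ is not geometrically integral, then no rational point of $T$ splits in $W$. Otherwise, Lemma~\ref{lem:Twist} applied to a non-trivial deck transformation gives a rational point of $T$ with non-trivial Frobenius. Both cases contradict the hypothesis.
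\end{proof}

\subsection{Covering data}
Let $X$ be a smooth $k$-variety. A modulus for $X$ is a pair $(\ov{X},D)$, where $\ov{X}$ is a normal projective compactification of $X$ and $D$ is an effective Cartier divisor with support $\ov{X}\setminus X$. For a curve on $X$ and a point $y\in\ov{C}\setminus C$, we let $m_y(D)\ge1$ be the multiplicity at $y$ of the pull-back of $D$. We let $I_y^u$ denote the ramification groups at $y$ in the upper numbering.

\begin{defn}\label{defn:Datum}
Let $G$ be a profinite group. A $G$-datum on $X$ is a function $\theta$ from the closed points of $X$ to the conjugacy classes of $G$ with the following property. For every curve on $X$, there is a continuous homomorphism $\rho_C\colon\pi_1(C)\to G$ such that
\begin{equation}\label{eqn:Datum}
\rho_C(F_c)\subset\theta(\nu(c))^{[k(c):k(\nu(c))]}
\end{equation}
for all closed points $c\in C$. Here the $e$-th power of a conjugacy class is the class of the $e$-th power of any of its elements.

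We say that $\theta$ is bounded by $(\ov{X},D)$ if the $\rho_C$ can be chosen to kill $I_y^u$ for all $y\in\ov{C}\setminus C$ and all $u>m_y(D)$. We say that $\theta$ is bounded if it is bounded by some modulus.
\end{defn}

We shall use the following property of the upper numbering. If $L/K$ is a finite extension of complete discrete valuation fields with perfect residue fields and ramification index $e$, then
\begin{equation}\label{eqn:Upper}
G_L^{eu}\subset G_K^u\quad\text{for } u>0.
\end{equation}
If $L/K$ is separable, this holds because $G_K^u\cap G_L=G_L^{\psi(u)}$ and the Herbrand function satisfies $\psi(u)\le eu$ (see \cite[Chapter~IV]{Serre-LF}). If $L/K$ is purely inseparable, the two filtrations coincide.

Let $f\colon Y\to X$ be a quasi-finite morphism of smooth varieties. We define
\[
(f^*\theta)(y)=\theta(f(y))^{[k(y):k(f(y))]}.
\]
This is a $G$-datum on $Y$, because the normalization of a curve on $Y$ maps to the normalization of a curve on $X$. Suppose that $\theta$ is bounded by $(\ov{X},D)$. Choose a modulus $(\ov{Y},E)$ such that $f$ extends to $\ov{f}\colon\ov{Y}\to\ov{X}$. It follows from \eqref{eqn:Upper} that $f^*\theta$ is bounded by $(\ov{Y},\ov{f}^*D+E)$.

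\begin{defn}
A $G$-datum $\theta$ is potentially trivial if there is an {\'e}tale morphism $f\colon Y\to X$ from a variety such that $f^*\theta$ is identically $1$.
\end{defn}

\subsection{Skeleton sheaves}
Let $\ell\neq p$. Following \cite{EK}, a skeleton sheaf of rank $r$ on $X$ consists of a lisse $\ov{\Q}_\ell$-sheaf $V_C$ of rank $r$ for every curve on $X$, subject to the following condition. To each closed point $x\in X$ is attached a multiset of $r$ eigenvalues, and their $[k(c):k(x)]$-th powers are the eigenvalues of $F_c$ on $V_C$ whenever $\nu(c)=x$.

A skeleton sheaf is bounded if, for some modulus, the Swan conductor of each $V_C$ at each $y\in\ov{C}\setminus C$ is at most $m_y(D)$. It comes from a lisse sheaf $V$ on $X$ if the multiset at every $x$ is the multiset of eigenvalues of $F_x$ on $V$.

A $G$-datum bounded by $D$ and a continuous $r$-dimensional representation of $G$ together define a skeleton sheaf bounded by $rD$.

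\section{The existence theorems}\label{sec:Exist}
In this section, $k$ is an infinite quasi-finite subfield of $\ov{\F}_p$.

\subsection{Two results on characters with bounded ramification}
Let $X$ be a smooth variety over a finite field with a modulus $(\ov{X},D)$. Recall that $\CH_0(\ov{X}|D)$ is the quotient of the group of 0-cycles on $X$ by the cycles $\nu_*\divf(f)$. Here $C$ runs through the normalizations of curves on $X$, and $f$ through the non-zero rational functions on $\ov{C}$ which are congruent to $1$ modulo $\mathfrak m_y^{m_y(D)}$ at each $y\in\ov{C}\setminus C$.

We write $\langle\chi,z\rangle$ for the pairing between characters and 0-cycles given by evaluation at Frobenius elements. We need the reciprocity theorem with modulus in its dual form.

\begin{thm}[\cite{KS}, \cite{BKS}]\label{thm:KS}
The pairing identifies $\Hom(\CH_0(\ov{X}|D),\Z/N)$ with the group of classes in $H^1(X,\Z/N)$ whose pull-back to each $C$ has Artin conductor at most $m_y(D)$ at each $y\in\ov{C}\setminus C$.
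\end{thm}

The second result is the rank one Lefschetz theorem.

\begin{thm}[\cite{ES}]\label{thm:ES}
Let $X$ be a smooth variety over $\ov{\F}_p$ with a modulus $(\ov{X},D)$. There is a morphism $B\to X$ from a smooth connected curve with the following property. A rank one $\ov{\Q}_\ell$-sheaf on $X$ whose Swan conductors along curves are bounded by $D$ has the same monodromy group on $B$ as on $X$.
\end{thm}

\subsection{The abelian case}
Fix an integer $N\ge1$. As $G_k\cong\wh{\Z}$, each prime divides the supernatural number $[k:\F_p]$ only finitely often. We can therefore choose a finite subfield $\kappa_0\subset k$ such that $[k:\kappa_0]$ is prime to $N$. Below, $\kappa$ and $\kappa'$ denote finite fields between $\kappa_0$ and $k$.

Let $\phi_\kappa$ be the arithmetic Frobenius of $\kappa$ and write $\sigma=\phi_\kappa^{s_\kappa}$ with $s_\kappa\in\wh{\Z}$. By the choice of $\kappa_0$, the element $s_\kappa$ is invertible modulo $N$.

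\begin{lem}\label{lem:Pairing}
Let $T$ be a smooth $\kappa$-scheme of finite type, let $\chi\in H^1(T,\Z/N)$ and let $z$ be a 0-cycle on $T$. Then
\[
\langle\chi_k,z_k\rangle=s_\kappa\langle\chi,z\rangle,
\]
where the subscript $k$ denotes pull-back to $T_k$.
\end{lem}
\begin{proof}
We can assume that $z$ is a closed point of degree $d$. Then $z_k$ is a sum of $e$ closed points of degree $d/e$, for some divisor $e$ of $d$. The element $\sigma^{d/e}$ fixes the residue field of $z$. Hence $e$ divides $s_\kappa$ in $\wh{\Z}$ and $\sigma^{d/e}=(\phi_\kappa^d)^{s_\kappa/e}$. Each of the $e$ points thus contributes $(s_\kappa/e)\langle\chi,z\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-1}(1)]
Uniqueness follows from Lemma~\ref{lem:Cheb}. To prove existence, we can assume that $G=\Z/N$. After replacing $k$ by the field of constants of $X$, we can also assume that $X$ is geometrically integral.

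Let $\theta$ be a datum bounded by $(\ov{X},D)$, and extend it linearly to 0-cycles. Enlarging $\kappa_0$, we can assume that $(\ov{X},D)$ is defined over $\kappa_0$. We write $X_\kappa$ for the resulting model of $X$ over $\kappa$. For a 0-cycle $z$ on $X_\kappa$, we set
\[
\theta_\kappa(z)=s_\kappa^{-1}\theta(z_k).
\]

We claim that $\theta_\kappa$ factors through $\CH_0(\ov{X}_\kappa|2D)$. Let $C$ be the normalization of a curve on $X_\kappa$ and let $f$ be congruent to $1$ modulo the pull-back of $2D$. The characters attached by $\theta$ to the components of $C_k$ form a class in $H^1(C_k,\Z/N)$. This class descends to a class $\rho\in H^1(C_{\kappa'},\Z/N)$ for some $\kappa'\supset\kappa$.

An algebraic extension of the field of constants changes neither the inertia groups nor their filtrations. Hence $\rho$ has Artin conductor at most $m_y(D)+1\le m_y(2D)$ at every point $y$ at infinity. By \eqref{eqn:Datum}, Lemma~\ref{lem:Pairing} and Artin reciprocity on $C_{\kappa'}$, we get
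\[
\theta\big((\nu_*\divf(f))_k\big)
=\langle\rho_k,\divf(f)_k\rangle
=s_{\kappa'}\langle\rho,\divf(f)_{\kappa'}\rangle=0.
\]
This proves the claim.

Theorem~\ref{thm:KS} and Lemma~\ref{lem:Pairing} now give, for every $\kappa$, a class $\chi_\kappa\in H^1(X_\kappa,\Z/N)$ with ramification bounded by $2D$ such that
\begin{equation}\label{eqn:Level}
\langle(\chi_\kappa)_k,z_k\rangle=\theta(z_k)
\quad\text{for all 0-cycles $z$ on $X_\kappa$.}
\end{equation}
It remains to show that these classes stabilize.

Apply Theorem~\ref{thm:ES} to $X_{\ov{k}}$ and $2D$. Choose a curve on $X_{\kappa_0}$ which contains the image of $B$, and let $C$ be its normalization. Choose $\kappa_1\supset\kappa_0$ such that $X_{\kappa_1}$ has a rational point $x$ and the class on $C_k$ attached to $\theta$ descends to $\rho\in H^1(C_{\kappa_1},\Z/N)$.

For $\kappa\supset\kappa_1$, it follows from \eqref{eqn:Level} and Lemma~\ref{lem:Pairing} that $\chi_\kappa$ and $\rho$ take the same value at every closed point of $C_\kappa$. They therefore agree on $C_\kappa$, by the Chebotarev theorem over $\kappa$.

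Let $\delta$ be the difference of $\chi_\kappa$ and the pull-back of $\chi_{\kappa_1}$ to $X_\kappa$. It is bounded by $2D$, also in the sense of Theorem~\ref{thm:ES} by \eqref{eqn:Upper}, and it vanishes on $C_\kappa$. Hence it vanishes on $B$, and so on $X_{\ov{k}}$. This means that $\delta$ is a character of $G_\kappa$. By \eqref{eqn:Level} and Lemma~\ref{lem:Pairing}, it also vanishes at the rational point $x$. We conclude that $\delta=0$.

Every closed point of $X$ is the pull-back of a closed point of some $X_\kappa$. It now follows from \eqref{eqn:Level} that $(\chi_{\kappa_1})_k$ induces $\theta$.
\end{proof}

\subsection{Groups with a normal $p$-complement}
We first run Wiesend's argument over $k$.

\begin{lem}\label{lem:Tame}
Let $G$ be a finite group and let $P\subset G$ be a normal subgroup of order prime to $p$. Every $G$-datum $\theta$ whose values lie in $P$ is potentially trivial.
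\end{lem}
\begin{proof}
By Lemma~\ref{lem:Cheb}, each $\rho_C$ takes values in $P$. We use induction on $\dim(X)$. The assertion is clear if $\dim(X)\le1$, so we assume that $\dim(X)\ge2$.

We are free to replace $X$ by a variety {\'e}tale over it. By \cite[Expos{\'e}~XI, \S~3]{SGA4}, we can thus assume that there is an elementary fibration $g\colon X\to S$. This means that $X$ is the complement of a finite {\'e}tale $S$-scheme in a smooth projective curve with geometrically connected fibers over a smooth variety $S$.

Since the order of $P$ is prime to $p$, the sheaf $R^1g_*P$ is locally constant and constructible, and its formation commutes with base change \cite[Expos{\'e}~XIII, \S~2]{SGA1}. After an {\'e}tale base change on $S$, there are therefore finitely many $P$-torsors on $X$ whose restrictions represent all $P$-torsors on each geometric fiber. Let $Y$ be their fiber product over $X$.

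After a further {\'e}tale base change, the smooth morphism $Y\to S$ has a section $\epsilon$. We replace $Y$ by the component containing this section. Its generic fiber is connected and has a rational point, so it is geometrically connected. Shrinking $S$, we can assume that all fibers of $Y\to S$ are geometrically connected.

For a closed point $s\in S$, the pull-back of $\rho_{X_s}$ to $Y_s$ is geometrically trivial by construction. It therefore factors through $G_{k(s)}$, and it is trivial as soon as it is trivial at $\epsilon(s)$. The composite $S\xrightarrow{\epsilon}Y\to X$ is quasi-finite. By induction, the pull-back of $\theta$ along this composite becomes trivial on some variety $S'$ {\'e}tale over $S$. It follows that $\theta$ becomes trivial on $Y\times_SS'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-1}(2)]
Let $P\subset G$ be the given normal subgroup. Since $G/P$ is a $p$-group, there are normal subgroups
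\[
G=G_0\supset G_1\supset\cdots\supset G_m=P
\]
such that $G_i/G_{i+1}$ is central in $G/G_{i+1}$.

Suppose that $\theta$ is bounded and has values in $G_i$, where $i<m$. Each $\rho_C$ then takes values in $G_i$ by Lemma~\ref{lem:Cheb}. By centrality, the reduction of $\theta$ modulo $G_{i+1}$ is a bounded datum for the abelian group $G_i/G_{i+1}$. By part (1), it becomes trivial on a connected finite {\'e}tale covering of $X$. The pull-back of $\theta$ to this covering is bounded and has values in $G_{i+1}$. After $m$ such steps, we can apply Lemma~\ref{lem:Tame}.
\end{proof}

\section{Independence of Frobenius classes}\label{sec:Indep}
In this section, $k$ is any pseudo-finite field of characteristic $p$. We fix a Frattini cover $H\to S$ of a non-abelian finite simple group $S$, and a geometrically connected {\'e}tale $H$-torsor $\pi\colon Y\to\A^1_k$.

Let $X\subset\A^n_k$ be a smooth closed subvariety, and let $L\cong\A^{n+1}_k$ be the space of polynomials of degree at most one on $\A^n_k$. Every $h\in L(k)$ gives an $H$-torsor $h^*Y$ on $X$.

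\subsection{A uniform modulus}
Let $\ov{X}$ be the normalization of the closure of $X$ in $\mathbb P^n_k$, and let $D_\infty$ be the pull-back of the hyperplane at infinity. Choose an integer $b\ge1$ such that the groups $I_\infty^u$ act trivially on $Y$ for $u>b$.

\begin{lem}\label{lem:Bound}
For every $h\in L(k)$ and every curve on $X$, the torsor $\nu^*h^*Y$ is trivial on $I_y^u$ for all $y\in\ov{C}\setminus C$ and $u>m_y(bD_\infty)$.
\end{lem}
\begin{proof}
If $h\circ\nu$ has no pole at $y$, the torsor is unramified at $y$. Otherwise, the pole has order $e\le m_y(D_\infty)$, and we apply \eqref{eqn:Upper}.
\end{proof}

\subsection{Prescribing Frobenius classes}
The following has no counterpart for abelian groups. In that case, the reciprocity law imposes relations on the Frobenius elements of coverings with a given modulus.

\begin{prop}\label{prop:Indep}
Let $\Sigma$ be a finite set of closed points of $X$, and let $g_x\in H$ for $x\in\Sigma$. There is an $h\in L(k)$ such that the Frobenius class of $h^*Y$ at $x$ is the class of $g_x$ for every $x\in\Sigma$.
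\end{prop}
\begin{proof}
Let $\Omega\subset X(\ov{k})$ be the set of geometric points over $\Sigma$. Consider the $k$-scheme $W$ whose geometric points are
\[
W(\ov{k})=\{(h,(y_z)_{z\in\Omega})\mid h\in L(\ov{k}),\ y_z\in Y(\ov{k}),\ \pi(y_z)=h(z)\}.
\]
The Galois action is given by $\sigma(h,(y_z))=(\sigma h,(y'_z))$ with $y'_{\sigma z}=\sigma(y_z)$. Over $\ov{k}$, the projection $W\to L$ is an {\'e}tale torsor under $H^\Omega$.

We claim that $W$ is geometrically connected. Let $M\subset H^\Omega$ be the monodromy group of $W_{\ov{k}}\to L_{\ov{k}}$. For distinct $z,z'\in\Omega$, the linear map
\[
L_{\ov{k}}\to\A^2_{\ov{k}},\qquad h\mapsto(h(z),h(z'))
\]
is surjective, and hence has a section. Since $(Y\times Y)_{\ov{k}}$ is connected, $M$ maps onto the product of the two corresponding factors $H$. In the same way, it maps onto each single factor.

As $S$ is simple and non-abelian, a subgroup of $S^\Omega$ which maps onto each factor and each pair of factors is all of $S^\Omega$ (see \cite{Hall}). Thus $M$ maps onto $S^\Omega$. Since $H^\Omega\to S^\Omega$ is a Frattini cover, we get $M=H^\Omega$. This proves the claim. As $W$ is smooth, it is geometrically integral.

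For each $x\in\Sigma$, choose a point $\ov{x}\in\Omega$ over $x$. Let $\gamma\in H^\Omega$ have coordinate $g_x^{-1}$ at each $\ov{x}$ and coordinate $1$ elsewhere. Lemma~\ref{lem:Twist} gives a point $(h,(y_z))$ fixed by $\gamma\sigma$. In particular, $\sigma h=h$, so that $h\in L(k)$.

Let $x\in\Sigma$ have degree $d$. The equations for the fixed point read
\[
y_{\sigma^j\ov{x}}=\sigma^j(y_{\ov{x}})\quad(0\le j<d),
\qquad
y_{\ov{x}}=\sigma^d(y_{\ov{x}})\,g_x^{-1}.
\]
The last equation says that the Frobenius of $h^*Y$ at $x$ is conjugate to $g_x$.
\end{proof}

The next lemma supplies the points at which we shall prevent potential triviality.

\begin{lem}\label{lem:Point}
Assume that $\dim(X)\ge1$. Let $f\colon U\to X$ be an {\'e}tale morphism from an affine variety and let $A\subsetneq X$ be a closed subset. There is a closed point $u\in U$ with $f(u)\notin A$ and $k(u)=k(f(u))$.
\end{lem}
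\begin{proof}
Shrinking $U$, we can assume that $f(U)$ does not meet $A$. Let $k_1$ be the field of constants of $U$ and let $d=[k_1:k]$. The Weil restriction $R$ of $U$ from $k_1$ to $k$ is geometrically the product of the $d$ components of $U_{\ov{k}}$. Hence it is geometrically integral.

Since $f$ is quasi-finite and $\dim(X)\ge1$, the locus in $R$ where two coordinates have the same image in $X_{\ov{k}}$ is a proper closed subset. A $k$-point outside this locus is a $k_1$-point $u$ of $U$ whose image in $X$ has $d$ distinct conjugates. Thus $k(f(u))=k_1=k(u)$.
\end{proof}

\section{Data which do not come from the variety}\label{sec:Counter}
\subsection{The construction}
We keep the set-up of \S~\ref{sec:Indep}.

\begin{prop}\label{prop:Counter}
Assume that $k$ is countable and $\dim(X)\ge2$. Let $g_0\in H$. There is an $H$-datum $\theta$ on $X$, bounded by $(\ov{X},bD_\infty)$, with the following property. For every {\'e}tale morphism $f\colon U\to X$ from a variety, the class of $g_0$ is a value of $f^*\theta$.
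\end{prop}
\begin{proof}
It suffices to consider affine $U$. Up to isomorphism, there are countably many such morphisms, which we list as $f_i\colon U_i\to X$. We list the curves on $X$ without repetition as $Z_1,Z_2,\ldots$.

We shall define $\theta$ on the closed points of an increasing sequence of closed subsets $\emptyset=A_0\subset A_1\subset\cdots$. Each $A_i$ will be the union of $Z_1,\ldots,Z_i$ and finitely many closed points.

Suppose that $\theta$ is defined on $A_{i-1}$. The set $Z_i\cap A_{i-1}$ is finite. By Proposition~\ref{prop:Indep}, there is an $h_i\in L(k)$ such that the Frobenius classes of $h_i^*Y$ agree with $\theta$ on this set. For every closed point $x\in Z_i$, we let $\theta(x)$ be the Frobenius class of $h_i^*Y$ at $x$.

Since $\dim(X)\ge2$, the closed subset $A_{i-1}\cup Z_i$ is not all of $X$. By Lemma~\ref{lem:Point}, there is a closed point $u_i\in U_i$ whose image $x_i$ lies outside this subset and satisfies $k(u_i)=k(x_i)$. We let $\theta(x_i)$ be the class of $g_0$ and set $A_i=A_{i-1}\cup Z_i\cup\{x_i\}$.

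Every closed point of $X$ lies on a curve, so this defines $\theta$ everywhere. On the normalization of $Z_i$, the pull-back of $h_i^*Y$ satisfies \eqref{eqn:Datum}. Hence $\theta$ is an $H$-datum, and it is bounded by $bD_\infty$ by Lemma~\ref{lem:Bound}. Finally, $(f_i^*\theta)(u_i)$ is the class of $g_0$.
\end{proof}

\subsection{Finite monodromy}
We shall use Raynaud's theorem \cite{Raynaud}. It says that a finite group which is generated by its Sylow $p$-subgroups is the Galois group of a connected {\'e}tale covering of the affine line over $\ov{\F}_p$.

\begin{proof}[Proof of Theorem~\ref{thm:Main-1}(3)]
As $G$ is not $p$-solvable, some subgroup of $G$ maps onto a non-abelian simple group $S$ of order divisible by $p$. Let $H$ be minimal among the subgroups which map onto $S$. Then $H\to S$ is a Frattini cover.

The subgroup of $H$ generated by its Sylow $p$-subgroups maps onto a non-trivial normal subgroup of $S$. It therefore maps onto $S$, and so it equals $H$. Raynaud's theorem gives a connected {\'e}tale $H$-torsor over the affine line over $\ov{\F}_p$. It is defined over some finite extension $k'$ of $k$.

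The field $k'$ is countable and pseudo-finite. Apply Proposition~\ref{prop:Counter} over $k'$ with any $g_0\neq1$. The resulting datum, viewed as a $G$-datum, is bounded and is not potentially trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
Suppose first that $p\ge5$. The Drinfeld curve $uv^p-u^pv=1$ is a geometrically connected {\'e}tale $\SL_2(\F_p)$-torsor over $\A^1_{\F_p}$, and $\SL_2(\F_p)$ has an irreducible representation of dimension $(p-1)/2$ (see \cite{Bonnafe}). Let $H$ be the image of this representation. It is $\SL_2(\F_p)$ or $\PSL_2(\F_p)$, and is thus a Frattini cover of the simple group $\PSL_2(\F_p)$. Let $Y$ be the $H$-torsor over $\A^1_k$ induced by the Drinfeld curve.

If $p\le3$, let $H=\SL_2(\F_5)$. It is a Frattini cover of the simple group of order $60$ and has a faithful representation of dimension two. As in the previous proof, a torsor $Y$ exists over a finite extension of $k$.

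In both cases, adding trivial summands gives a faithful representation of $H$ of dimension $r$ over $\ov{\Q}_\ell$. Apply Proposition~\ref{prop:Counter} to $X=\A^2_k$ with some $g_0\neq1$. We obtain a bounded skeleton sheaf of rank $r$ with finite monodromy on every curve.

Suppose that it comes from a lisse sheaf $V$. Choose a lattice in $V$ and a connected finite {\'e}tale covering $f\colon U\to X$ on which this lattice is trivial modulo $\ell^2$. All Frobenius eigenvalues of $f^*V$ are then congruent to $1$ modulo $\ell^2$. They are also roots of unity, so they are equal to $1$. Since the representation of $H$ is faithful, $f^*\theta$ is identically $1$. This contradicts Proposition~\ref{prop:Counter}.
\end{proof}

\subsection{Rank two in every characteristic}
We now pass from finite groups to $\SL_2(\Z_\ell)$. Matching Frobenius classes then amounts to infinitely many conditions at each point. We meet these conditions by enlarging the base field during the construction.

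\begin{proof}[Proof of Theorem~\ref{thm:Main-2}]
Set $H_m=\SL_2(\Z/\ell^m)$. Since $\ell\ge5$, the map $H_m\to\PSL_2(\F_\ell)$ is a Frattini cover \cite[Chapter~IV, \S~3.4]{Serre-Ab}. As $p$ divides $\ell-1$, it divides the order of $\PSL_2(\F_\ell)$. Raynaud's theorem thus gives a surjection $\pi_1(\A^1_{\ov{\F}_p})\to H_1$.

The source of this map has cohomological dimension at most one \cite{Serre-A1}. Hence the map lifts to a homomorphism to $\SL_2(\Z_\ell)$, which is surjective by the Frattini property. We obtain a tower of connected {\'e}tale $H_m$-torsors $Y_m$ over the affine line. The kernel of $\SL_2(\Z_\ell)\to H_1$ is a pro-$\ell$ group, while the groups $I_\infty^u$ for $u>0$ are pro-$p$ groups. The same integer $b$ therefore serves in Lemma~\ref{lem:Bound} for all $Y_m$.

Let $K$ be a non-principal ultraproduct of the fields $\F_{p^{j!}}$. It is pseudo-finite, it contains $\ov{\F}_p$ and it is $\aleph_1$-saturated. Fix a topological generator $\sigma$ of $G_K$.

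We claim that Proposition~\ref{prop:Indep} holds over $K$ for the tower $(Y_m)$ and arbitrary elements $g_x\in\SL_2(\Z_\ell)$. For fixed $m$, consider the set of $h\in L(K)$ for which $h^*Y_m$ has the prescribed Frobenius classes on $\Sigma$. This set is definable with parameters, since the condition involves only the action of $\sigma$ on one finite extension of $K$. These sets decrease with $m$, and they are non-empty by Proposition~\ref{prop:Indep}. By saturation, they have a common element $h$. By compactness of $\SL_2(\Z_\ell)$, two elements which are conjugate in every $H_m$ are conjugate. This proves the claim.

We now repeat the proof of Proposition~\ref{prop:Counter} with $X=\A^2$ and $g_0=-1$. At the same time, we construct countable elementary subfields
\[
\ov{\F}_p\subset k_0\subset k_1\subset\cdots\subset K.
\]
At the $i$-th step, we treat a curve $Z_i$, distinct from the earlier ones, and an {\'e}tale morphism $f_i$, both defined over $k_{i-1}$. We choose $h_i\in L(K)$ by the claim and $u_i$ by Lemma~\ref{lem:Point} over $K$. We then choose $k_i$ so that $h_i$ and $u_i$ are defined over it. Each $k_j$ has countably many curves and affine {\'e}tale morphisms. We can therefore arrange the steps so that every one of them, over every $k_j$, is eventually treated.

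Let $k$ be the union of the $k_i$. It is a countable elementary subfield of $K$, and hence is pseudo-finite. The extensions $K/k$ and $k/k_i$ are regular. Thus integral schemes remain integral under these extensions, and $\sigma$ restricts to a generator of $G_k$, compatibly with Frobenius classes. Every curve on $\A^2_k$ and every affine {\'e}tale morphism to $\A^2_k$ is defined over some $k_i$.

We obtain a bounded $\SL_2(\Z_\ell)$-datum $\theta$ on $\A^2_k$ such that $-1$ is a value of $f^*\theta$ for every {\'e}tale morphism $f$ from a variety. The sum of the standard representation and $r-2$ trivial representations turns $\theta$ into a bounded skeleton sheaf of rank $r$.

Suppose that it comes from a lisse sheaf $V$. On a suitable connected finite {\'e}tale covering, all Frobenius eigenvalues of $V$ are congruent to $1$ modulo the maximal ideal of $\ov{\Z}_\ell$. But the eigenvalue $-1$ occurs on this covering, and $\ell$ is odd. This contradiction finishes the proof.
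\end{proof}

\end{document}
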